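\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\e}{\mathbf e}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] {#1} \end{enumerate}}

\begin{document}

\title[Bernstein projectors on $L^p$-spaces]{Bernstein projectors on $L^p$-spaces\\
for non-archimedean general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
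Let $G = GL_n (F)$, where $F$ is a non-archimedean local field. We study whether the Bernstein
decomposition of the regular representation of $G$ persists in $L^p (G)$ for $p \neq 2$.

We prove that the projector onto any supercuspidal Bernstein block is bounded on $L^p (G)$ for
all $p$ in an open interval around 2, which depends only on $n$. For $n = 2$ we prove this for
all blocks. In particular $L^p (PGL_n (F))$ has nontrivial idempotents that commute with left
and right translations. We also show that the interval must shrink to $\{2\}$ as $n$ grows:
supercuspidal projectors are unbounded for $p > 2 + 6/(2n-1)$.

The proofs rest on a decay estimate for cusp forms near the boundary of the big Bruhat cell,
which we derive from the matroid intersection theorem. There are no restrictions on $F$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper is about the interaction between the Bernstein decomposition and $L^p$-norms. Let $F$
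be a non-archimedean local field, let $n \geq 2$ and put $G = GL_n (F)$. (The letter $p$ will
always be a Lebesgue exponent.) By \cite{BeDe}, the Hecke algebra $\mc H (G) = C_c^\infty (G)$ is
a direct sum of two-sided ideals $\mc H (G)^{\mf s}$, indexed by the inertial classes $\mf s$ of
cuspidal pairs. The projection onto $\mc H (G)^{\mf s}$ is convolution with an invariant
distribution $e_{\mf s}$, the unit of the factor $\mf Z (G)^{\mf s}$ of the Bernstein centre.

The Plancherel theorem shows that $e_{\mf s}$ extends to an orthogonal projection of $L^2 (G)$.
For other exponents one can ask:
\begin{itemize}
\item Is $e_{\mf s}$ bounded on $L^p (G)$ for some $p \neq 2$? Equivalently, is $L^p (G)$ the direct
sum of the closure of $\mc H (G)^{\mf s}$ and the closed span of the other blocks?
\item How far from 2 can such a $p$ be?
\item Does $L^p (PGL_n (F))$ admit any non-scalar bounded operator which commutes with both left
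and right translations?
\end{itemize}
On functions that are invariant under a fixed compact open subgroup, $e_{\mf s}$ is convolution
with an element of $\mc H (G)$, and hence bounded for every $p$. The issue is to find a bound that
does not depend on the subgroup.

A good deal is known about these distributions. Their local integrability was investigated in
\cite{MoTa} and recently in \cite{ChTs}. Sums of Bernstein projectors were expressed as
alternating sums over the Bruhat--Tits building in \cite{MeSo,BKV}, building on \cite{ScSt}.
These results do not yield $L^p$-bounds, because the kernels are constant along noncompact
conjugacy classes and the sums have infinitely many terms of the same norm.

In fact, earlier work points towards negative answers. Using Fefferman's Kakeya construction
\cite{Fef}, Kenig and Tomas \cite{KeTo} showed that very regular functions of an indefinite
quadratic form, such as the Killing form of $\mf{sl}_2 (\mathbb R)$, can fail to be Fourier
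multipliers of $L^p$ for every $p \neq 2$. On non-Riemannian symmetric spaces the noncompact
isotropy group led Nilsson \cite{Nil} to restrict multipliers to functions invariant under a
maximal compact subgroup. To our knowledge, no Bernstein projector of a group of positive
semisimple rank was known to be bounded on $L^p$ for any $p \neq 2$.\\

\textbf{Main results.}\\
We call $\mf s$ cuspidal if it is the inertial class of a supercuspidal representation of $G$.
We say that $z \in \mf Z (G)^{\mf s}$ is bounded on $L^p (G)$ if $f \mapsto z * f$ extends
continuously from $\mc H (G)$ to $L^p (G)$.

\begin{thmintro}\label{thm:A}
\textup{(see Theorem \ref{thm:cusp})} \\
There exists $\epsilon_n > 0$, depending only on $n$, with the following property. For every
cuspidal $\mf s$ and every $p$ with $|1/p - 1/2| < \epsilon_n$, all elements of
$\mf Z (G)^{\mf s}$ are bounded on $L^p (G)$.
\end{thmintro}

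This answers the first question for cuspidal blocks, and also the third question, see Corollary
\ref{cor:PGL}. In semisimple rank one we can treat the entire Bernstein decomposition.

\begin{thmintro}\label{thm:B}
\textup{(see Theorem \ref{thm:GL2})} \\
For $G = GL_2 (F)$, Theorem \ref{thm:A} holds for all inertial classes $\mf s$.
\end{thmintro}

Supercuspidal matrix coefficients have compact support modulo the centre, so one might expect
Theorem \ref{thm:A} to hold for all $p \in (1,\infty)$. That is far from true.

\begin{thmintro}\label{thm:C}
\textup{(see Theorem \ref{thm:limit})} \\
Let $\mf s$ be cuspidal, let $1 < p < \infty$ and let $p'$ be the conjugate exponent. If
$e_{\mf s}$ is bounded on $L^p (G)$, then
\[
\max (p,p') \leq 2 + \frac{6}{2n-1} .
\]
\end{thmintro}

Thus, for cuspidal $\mf s$, the admissible exponents form an interval which always has 2 in its
interior, while no $p \neq 2$ works for all $n$. We do not determine the endpoints of this interval,
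and our $\epsilon_n$ is much smaller than Theorem \ref{thm:C} allows. Neither do we treat
non-cuspidal blocks for $n \geq 3$, or other reductive groups.

Let us indicate how Theorem \ref{thm:A} comes about. Schur orthogonality expresses $z$ as an
integral of rank one operators, made from two-sided translates of cusp forms. We cut these cusp
forms into pieces, according to the absolute values of the principal minors. Every pair of pieces
gives a multiparameter singular integral on a unipotent group. It is bounded on $L^4$, with a bound
that grows exponentially as the pieces approach the boundary of the big cell. The main point is
that its norm on $L^2$ decays exponentially, so that interpolation becomes possible. This decay
uses the vanishing of constant terms along parabolic subgroups in all positions. The right
parabolic subgroup is selected by a minimax theorem for lattices.\\

\textbf{Structure of the paper.}\\
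The minimax theorem is proven in Section \ref{sec:minors}, which is pure linear algebra. In Section
\ref{sec:decay} we use it to establish the decay estimate. Section \ref{sec:LP} combines that with
martingale inequalities, and produces a general class of bounded operators on $L^p (G)$. In Section
\ref{sec:bounded} we express elements of the Bernstein centre in terms of those operators, which
proves Theorems \ref{thm:A} and \ref{thm:B}. Finally, in Section \ref{sec:limit} we apply the decay
estimate to Howe vectors and obtain Theorem \ref{thm:C}.

\section{Notations}

\noindent
$\mf o, \varpi, k_F$: the ring of integers, a uniformizer and the residue field of $F$\\
$q = |k_F|$; the absolute value of $F$ satisfies $|\varpi| = q^{-1}$\\
$\chi_F$: a character of $F$, trivial on $\mf o$ but not on $\varpi^{-1} \mf o$\\
$V = F^n$, with standard basis $\e_1, \ldots, \e_n$ and standard lattice $L = \mf o^n$\\
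$\| \cdot \|_M$: the sup-norms on $\wedge^k V$, $\wedge^k V^*$ and their endomorphisms, with respect
to an $\mf o$-basis of a lattice $M \subset V$; we write $\| \cdot \| = \| \cdot \|_L$\\
$K = GL_n (\mf o)$ and $K_m = 1 + \varpi^m M_n (\mf o)$ for $m \geq 1$\\
$G^1 = \{ g \in G : |\det g| = 1 \}$\\
$N, \bar N$: the upper and the lower unitriangular subgroups of $G$\\
$T_0$: the group of diagonal matrices in $K$\\
$e_H$: the Haar probability measure of a compact subgroup $H$\\
The Haar measures on $G, N, \bar N, T_0$ give the intersection with $K$ volume 1.\\

\noindent
$\Lambda = \Z^n$ and $\Lambda_0 = \{ \lambda \in \Lambda : \lambda_n = 0 \}$\\
$\varpi^\lambda = \mathrm{diag}(\varpi^{\lambda_1}, \ldots, \varpi^{\lambda_n})$ and
$\delta (\lambda) = \prod_{i<j} q^{\lambda_j - \lambda_i}$\\
$|\lambda| = \max_k |\lambda_1 + \cdots + \lambda_k|$\\
$U_S = \{ 1 + Y : Y V \subset S, Y S = 0 \}$, for a subspace $0 \neq S \subsetneq V$\\
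$U_S [t] = \{ 1 + Y \in U_S : \| Y \| \leq q^t \}$, a compact open subgroup of $U_S$\\
$\bar U_i$: the group $U_S$ for $S = \mathrm{span}(\e_{i+1}, \ldots, \e_n)$; it is normal in $\bar N$\\
A cusp form is a $\psi \in \mc H (G)$ with $\int_{U_S} \psi (xg) \, dx = 0$ for all $S$ and $g$.\\
$\psi^{x,y}(g) = \psi (x^{-1} g y)$ and $\psi^* (g) = \overline{\psi (g^{-1})}$\\

The unimodular group $\Gamma = \bar N \times N$ acts on $G$ by $(\bar u,u) \cdot g = \bar u g u^{-1}$,
and on functions by $\gamma \psi = \psi^{\bar u,u}$ for $\gamma = (\bar u,u)$. The leading principal
minors $\Delta_1, \ldots, \Delta_n$ are $\Gamma$-invariant. For $\nu \in \Lambda$ we put
\[
\Omega_\nu = \{ g \in G : |\Delta_k (g)| = q^{-(\nu_1 + \cdots + \nu_k)} \text{ for }
k = 1, \ldots, n \} .
\]
These sets are open and closed. They partition the big cell, whose complement has measure zero. The map
\begin{equation}\label{eq:coord}
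\Gamma \times T_0 \to \Omega_\nu : (\gamma,t) \mapsto \gamma \cdot \varpi^\nu t
\end{equation}
is a homeomorphism, under which the Haar measure of $G$ becomes $\delta (\nu) \, d\gamma \, dt$ times a
constant independent of $\nu$. We write $\psi_\nu = \psi 1_{\Omega_\nu}$.

The constants implied by $\lesssim$ and $O(1)$ may depend on $F, n, p$ and on the fixed functions or
representations under consideration. In contrast, $a_1, a_2, \ldots$ are positive numbers that
depend only on $n$.

\section{Minors on an order}
\label{sec:minors}

We start with a standard sublevel set estimate. For a polynomial $P$ over $F$, let $\| P \|$ be the
largest absolute value of a coefficient. Notice that $|P| \leq \| P \|$ at all integral points.

\begin{lem}\label{lem:sublevel}
Let $P \in F[X_1, \ldots, X_d]$ be nonzero and of degree at most one in each variable. With
$C = \int_{\mf o} |x|^{-1/2} dx$ and $\vol (\mf o) = 1$, we have for all $t > 0$:
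\[
\vol \{ X \in \mf o^d : |P(X)| \leq t \} \leq C^d (t / \| P \|)^{1/2} .
\]
\end{lem}
\begin{proof}
Write $P = \alpha X_d + \beta$, where $\alpha$ and $\beta$ do not involve $X_d$. One of them has the
same norm as $P$, and
$\int_{\mf o} |\alpha X_d + \beta|^{-1/2} dX_d \leq C \max (|\alpha|,|\beta|)^{-1/2}$.
By induction $\int_{\mf o^d} |P|^{-1/2} \leq C^d \| P \|^{-1/2}$. Now apply Chebyshev's inequality.
\end{proof}

Let $L'$ be a lattice in $V$. Choose a basis $b_1, \ldots, b_n$ of $V$ such that
\begin{equation}\label{eq:adapted}
L = \bigoplus\nolimits_i \mf o b_i, \qquad L' = \bigoplus\nolimits_i \varpi^{-\kappa_i} \mf o b_i,
\qquad \kappa_1 \geq \cdots \geq \kappa_n .
\end{equation}
In terms of the matrix units $E_{ij}$ for this basis, the order
\begin{equation}\label{eq:order}
\mf A := \End_{\mf o}(L) \cap \End_{\mf o}(L') \quad \text{equals} \quad
\bigoplus\nolimits_{i,j} \varpi^{\max (0, \kappa_j - \kappa_i)} \mf o E_{ij} .
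\end{equation}
Let $M$ be an $\mf A$-stable lattice. Stability under the $E_{ii}$ shows that
$M = \bigoplus_i \varpi^{-m_i} \mf o b_i$, and stability under the other summands of \eqref{eq:order} gives
\begin{equation}\label{eq:gaps}
0 \leq m_j - m_{j+1} \leq \kappa_j - \kappa_{j+1} \qquad 1 \leq j < n .
\end{equation}
Hence there are only finitely many such lattices, up to homothety. We put
\[
r(M) = \max\nolimits_j (m_j - m_{j+1}) .
\]
Fix $1 \leq k < n$ and nonzero decomposable vectors $v \in \wedge^k V$, $w \in \wedge^k V^*$. The number
\[
\omega (M) = \| v \|_M \| w \|_M
\]
depends only on the homothety class of $M$. If we scale $M$ so that $m_n = 0$, then
$L \subset M \subset \varpi^{-(n-1) r(M)} L$. It follows that
\begin{equation}\label{eq:lower}
\omega (M) \geq q^{-n^2 r(M)} \omega (L) .
\end{equation}
Clearly $|\langle w, (\wedge^k X) v \rangle| \leq \omega (M)$ for all $X \in \mf A$. The next result
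says that the best of these bounds is attained. It is a form of valuated matroid intersection, see
\cite{Mur}, and its counterpart over a field can be found in \cite{Lov}. We give a direct proof.

\begin{prop}\label{prop:minimax}
There exist an $\mf A$-stable lattice $M$ and an $X \in \mf A$ such that
$|\langle w, (\wedge^k X) v \rangle| = \omega (M)$.
\end{prop}
\begin{proof}
Choose an $\mf A$-stable $M$ for which $\omega (M)$ is minimal. We scale $v$ and $w$ so that
$\| v \|_M = \| w \|_M = 1$. Then $v$ is the top exterior power of a split injection
$B : \mf o^k \to M$, while $w$ is that of a surjection $A : M \to \mf o^k$, and
\[
\langle w, (\wedge^k X) v \rangle = \det (A X B) .
\]
We indicate reduction modulo $\varpi$ by a bar. By \eqref{eq:order}, the image $\bar{\mf A}$ of $\mf A$ in
$\End (\bar M)$ is spanned by a set $\mc E$ of operators of rank one. For $E \in \mc E$ we write
$\bar A E \bar B = \alpha_E \beta_E$, with a vector $\alpha_E \in k_F^k$ and a linear form $\beta_E$ on $k_F^k$.

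Edmonds' matroid intersection theorem \cite{Edm} says that the largest size of a subset of $\mc E$ on which
both $(\alpha_E)$ and $(\beta_E)$ are linearly independent is
\begin{equation}\label{eq:edmonds}
\min_{\mc E = \mc E_1 \sqcup \mc E_2} \; \mathrm{rk} \{ \alpha_E : E \in \mc E_1 \} +
\mathrm{rk} \{ \beta_E : E \in \mc E_2 \} .
\end{equation}
If there is such a subset of size $k$, let $X \in \mf A$ lift the sum of its elements. Then
$\det (AXB)$ is a unit and we are done.

Otherwise there is a partition for which the sum in \eqref{eq:edmonds} is less than $k$. Let
$Y \subset k_F^k$ be the common kernel of the $\beta_E$ with $E \in \mc E_2$, and let
$\Sigma \subset \bar M$ be the $\bar{\mf A}$-submodule generated by $\bar B Y$. Then $\bar A \Sigma$ lies in
the span of the $\alpha_E$ with $E \in \mc E_1$, so
\[
\dim \bar A \Sigma < \dim Y .
\]
Let $M' \supset M$ be the $\mf A$-stable lattice with $\varpi M' / \varpi M = \Sigma$. Pick a basis of
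$\mf o^k$ which contains lifts of a basis of $Y$. As $B$ sends these lifts to $\varpi M'$, we have
$\| v \|_{M'} \leq q^{-\dim Y}$. On the other hand
$\| w \|_{M'} = [A M' : \mf o^k] = q^{\dim \bar A \Sigma}$. Therefore $\omega (M') < 1 = \omega (M)$,
contrary to the choice of $M$.
\end{proof}

\section{Decay near the boundary of the big cell}
\label{sec:decay}

To cover Theorem \ref{thm:B}, we work with a class of functions that is slightly larger than the class of
cusp forms.

\begin{cond}\label{cond:psi}
The function $\psi$ lies in $\mc H (G)$, and there exists an integer $c \geq 1$ such that:
\begin{enumerate}[(i)]
\item $\psi$ is left $K_c$-invariant, and $\| g \|, \| g^{-1} \| \leq q^c$ for $g \in \supp (\psi)$;
\item $e_{\bar U_i [c]} * \psi = 0$ for $1 \leq i < n$;
\item $e_{U_S [c]} * \psi = 0$ whenever $S = \mathrm{span}(b_1, \ldots, b_j)$ for a basis as in
\eqref{eq:adapted}, with $L' \in \bar N \cdot L$ and $\kappa_j > \kappa_{j+1}$.
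\end{enumerate}
\end{cond}

Every cusp form $\psi$ satisfies Condition \ref{cond:psi}. Indeed, if both $g$ and $xg$ lie in
$\supp (\psi)$, then $\| x \|$ is bounded. Hence, for $c$ large and $g \in \supp (\psi)$, the integral of
$\psi (xg)$ over $U_S [c]$ equals that over $U_S$. Thus $\psi$ has average zero on every
$U_S [c]$-coset, for all $S$.

In the remainder of this section $\psi$ and $c$ are as in Condition \ref{cond:psi}. For $1 \leq k < n$,
$l \in \Z$ and $\gamma \in \Gamma$ we define
\[
H_{k,l}(\gamma) = \int_{|\Delta_k (g)| = q^{-l}} (\gamma \psi)(g) \, \overline{\psi (g)} \, dg .
\]
This vanishes for $l < -cn$. Consider a $\gamma = (\bar u,u)$ for which
\[
Q := \supp (\psi) \cap \supp (\gamma \psi)
\]
is nonempty, and pick $g_0 \in Q$. We apply the setup from Section \ref{sec:minors} to
\[
L' = \bar u L, \qquad v = g_0 \e_1 \wedge \cdots \wedge g_0 \e_k, \qquad
w = \e_1^* \wedge \cdots \wedge \e_k^* .
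\]
Then $\Delta_k (X g_0) = \langle w, (\wedge^k X) v \rangle$ for $X \in \End (V)$. For $g \in Q$, both $g$
and $\bar u^{-1} g u$ lie in $\supp (\psi)$. Hence $g g_0^{-1}$ and $\bar u^{-1} g g_0^{-1} \bar u$ have norm at
most $q^{2c}$, which means that
\begin{equation}\label{eq:Q}
Q \subset \varpi^{-2c} \mf A g_0 .
\end{equation}
Since $\bar N$ fixes $w$ and $N$ fixes $\e_1 \wedge \cdots \wedge \e_k$, we also find
\begin{equation}\label{eq:ends}
\omega (L) \geq q^{-cn} \qquad \text{and} \qquad \omega (L') \leq q^{cn} .
\end{equation}

\begin{lem}\label{lem:vanish}
Put $c' = 2cn + 1$. Suppose that there is an $\mf A$-stable lattice $M$ with $r(M) \geq c'$ and
$q^{c' - r(M)} \omega (M) \leq q^{-l}$. Then $H_{k,l}(\gamma) = 0$.
\end{lem}
\begin{proof}
Write $r = r(M) = m_j - m_{j+1}$ and let $S$ be the span of $b_1, \ldots, b_j$. By \eqref{eq:gaps} we have
$\kappa_j - \kappa_{j+1} \geq r$, and every $x = 1 + Y \in U_S [c]$ satisfies
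\[
\| Y \|_{L'} \leq q^{c-r} \qquad \text{and} \qquad \| Y \|_M \leq q^{c-r} .
\]
The first inequality implies $\bar u^{-1} x \bar u \in K_c$, so $\gamma \psi$ is left $U_S [c]$-invariant.
The second gives $\| \wedge^k x - 1 \|_M \leq q^{c-r}$. With \eqref{eq:Q} we obtain, for $g \in Q$:
\[
|\Delta_k (xg) - \Delta_k (g)| = |\langle w, (\wedge^k x - 1) \wedge^k \! (g g_0^{-1}) v \rangle|
\leq q^{c - r + 2ck} \omega (M) < q^{-l} .
\]
Therefore the function $(\gamma \psi) 1_{|\Delta_k| = q^{-l}}$ is constant on every coset $U_S [c] g$ that
meets $Q$. By Condition \ref{cond:psi}.(iii), $\psi$ has average zero on each such coset. On the other
cosets the integrand of $H_{k,l}(\gamma)$ vanishes identically.
\end{proof}

To count the relevant $\gamma$ we use Harish-Chandra's function $\Xi$. Write
$\sigma (g) = \log_q \max (\| g \|, \| g^{-1} \|)$. From \cite[Lemme II.1.1 and Proposition II.4.5]{Wal} we recall:
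\begin{itemize}
\item if $g L$ has relative position $\kappa$ as in \eqref{eq:adapted}, then
$\prod_{i<j} q^{\kappa_j - \kappa_i} \lesssim \Xi (g)^2$;
\item there is a $d \geq 0$ such that $\Xi \, (1 + \sigma)^{-d}$ is integrable over $N$ and over $\bar N$.
\end{itemize}
Further, multiplying $g$ on either side by elements of a fixed compact set changes $\Xi (g)$ by a bounded
factor and $\sigma (g)$ by a bounded amount.

\begin{thm}\label{thm:decay}
For $1 \leq k < n$ and $l \in \Z$:
\[
\int_\Gamma |H_{k,l}(\gamma)| \, d\gamma \; \lesssim \; (1 + |l|)^{2d} q^{-l / (4 n^2)} .
\]
\end{thm}
\begin{proof}
We may assume that $l \geq -cn$. Consider $\gamma = (\bar u,u)$ with $H_{k,l}(\gamma) \neq 0$. As
$u \in g_0^{-1} \bar u \, \supp (\psi)$, the numbers $\Xi (u)$ and $\Xi (\bar u)$ are comparable and
$\sigma (u) = \sigma (\bar u) + O(1)$.

First we apply Lemma \ref{lem:vanish} with $M = L'$. In view of \eqref{eq:ends} it shows that
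$r(L') \leq |l| + O(1)$. Since $\sum_i \kappa_i = 0$, this yields
\begin{equation}\label{eq:range}
\sigma (\bar u), \sigma (u) \lesssim 1 + |l| .
\end{equation}
On $Q$ and on $Q g_0^{-1}$ the determinant is bounded above and below. There the Haar measure of $G$ is
comparable to the additive Haar measure of $M_n (F)$, normalized by $\vol (M_n (\mf o)) = 1$. By
\eqref{eq:Q} and \eqref{eq:order}
\begin{equation}\label{eq:trivial}
|H_{k,l}(\gamma)| \lesssim \vol (\mf A) = \prod\nolimits_{i<j} q^{\kappa_j - \kappa_i}
\lesssim \Xi (\bar u) \Xi (u) .
\end{equation}

Next we improve on \eqref{eq:trivial} when $l$ is large. Let $M$ be the lattice from Proposition
\ref{prop:minimax} and put $\eta = 1/(2n^2)$. Suppose that $\omega (M) < q^{-(1-\eta) l}$. From
\eqref{eq:lower} and \eqref{eq:ends} we get $r(M) \geq (1-\eta) l / n^2 - c$, and so
\[
q^{c' - r(M)} \omega (M) \leq q^{c' + c} \, q^{-(1-\eta)(1 + n^{-2}) l} .
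\]
Here $(1-\eta)(1 + n^{-2}) > 1$. If $l$ exceeds a bound that depends only on $c$ and $n$, then Lemma
\ref{lem:vanish} applies and contradicts $H_{k,l}(\gamma) \neq 0$. For such $l$ we conclude that
\begin{equation}\label{eq:large}
\omega (M) \geq q^{-(1-\eta) l} .
\end{equation}

Regard $P(X) = \Delta_k (X g_0)$ as a polynomial in the coordinates for the $\mf o$-basis of $\mf A$ in
\eqref{eq:order}. That basis consists of matrices of rank one, so $P$ has degree at most one in each
coordinate. Proposition \ref{prop:minimax} shows that $\| P \| \geq \omega (M)$. By \eqref{eq:Q}, Lemma
\ref{lem:sublevel} and \eqref{eq:large}
\[
|H_{k,l}(\gamma)| \lesssim \vol \{ X \in \mf A : |P(X)| \leq q^{-l} \} \lesssim
q^{-\eta l/2} \vol (\mf A) \lesssim q^{-\eta l/2} \Xi (\bar u) \Xi (u) .
\]
For the finitely many remaining $l$, the same bound on $|H_{k,l}(\gamma)|$ follows from \eqref{eq:trivial}.
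Integration over the region \eqref{eq:range} finishes the proof.
\end{proof}

For $\nu \in \Lambda$ and $h \in C_c (\Gamma)$ we define a function on $\Omega_\nu$ by
\[
B_{\psi,\nu} h = \int_\Gamma h(\gamma) \, \gamma \psi_\nu \, d\gamma =
1_{\Omega_\nu} \int_\Gamma h(\gamma) \, \gamma \psi \, d\gamma .
\]

\begin{cor}\label{cor:decay}
The map $B_{\psi,\nu}$ extends to an operator $L^2 (\Gamma) \to L^2 (\Omega_\nu)$, of norm
$\lesssim q^{-a_1 |\nu|}$ with $a_1 = 1/(9n^2)$.
\end{cor}
\begin{proof}
Put $l_k = \nu_1 + \cdots + \nu_k$. If $\psi_\nu \neq 0$, then $l_k \geq -cn$ for all $k$ and
$|l_n| \leq cn$. Hence there is a $k < n$ with $l_k = |\nu| + O(1)$. By the $\Gamma$-invariance of
$\Delta_k$ and Young's inequality
\[
\| B_{\psi,\nu} h \|_2^2 \leq \int_\Gamma \int_\Gamma h(\gamma) \overline{h(\gamma')}
H_{k,l_k}(\gamma'^{-1} \gamma) \, d\gamma \, d\gamma' \leq \| H_{k,l_k} \|_1 \| h \|_2^2 .
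\]
Apply Theorem \ref{thm:decay}.
\end{proof}

\section{Singular integrals on the big cell}
\label{sec:LP}

In this section we follow the interpolation scheme of Duoandikoetxea and Rubio de Francia \cite{DuRu}. The
operators involved are non-archimedean relatives of the multiparameter singular integrals from \cite{RiSt}.

\subsection{Littlewood--Paley operators} \

Let $(\mathbb E_s)_{s \in \Z}$ be the conditional expectations for a decreasing sequence of
$\sigma$-algebras, on each of which the measure is $\sigma$-finite. Let $1 < p < \infty$. We need the
(Hilbert space valued) inequality of Burkholder and the inequality of Stein, see \cite[Chapter 4]{HNVW}:
\begin{align}
\label{eq:burk} \Big\| \Big( \sum\nolimits_{j,s} |(\mathbb E_s - \mathbb E_{s+1}) f_j|^2 \Big)^{1/2} \Big\|_p
& \leq C_p \Big\| \Big( \sum\nolimits_j |f_j|^2 \Big)^{1/2} \Big\|_p , \\
\label{eq:stein} \Big\| \Big( \sum\nolimits_j |\mathbb E_{s(j)} f_j|^2 \Big)^{1/2} \Big\|_p
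& \leq C_p \Big\| \Big( \sum\nolimits_j |f_j|^2 \Big)^{1/2} \Big\|_p .
\end{align}
Here the integers $s(j)$ are arbitrary and $C_p$ depends only on $p$.

The coordinates \eqref{eq:coord} provide a second action of $\Gamma$ on functions on $\Omega_\nu$:
\[
(\rho (\gamma') f)(\gamma,t) = f(\gamma \gamma',t) .
\]
It preserves the measure and it commutes with the action $f \mapsto \gamma f$. For $x \in \bar N$ and
$g = \bar u \varpi^\nu t u^{-1}$ it is given by
\begin{equation}\label{eq:inner}
(\rho (x) f)(g) = f(\bar u x \bar u^{-1} g) .
\end{equation}
From now on the $E_{ij}$ are the standard matrix units. For $1 \leq i < n$ and $s \in \Z$, let
$\mathbb E_{i,s}$ be the average of $\rho (1 + y E_{i+1,i})$ over $|y| \leq q^s$. On $L^2 (\Omega_\nu)$ these
conditional expectations tend strongly to 1 as $s \to -\infty$, and to 0 as $s \to \infty$. For fixed $i$, the
\[
D_{i,s} = \mathbb E_{i,s} - \mathbb E_{i,s+1}
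\]
are therefore mutually orthogonal projections with sum 1. For $s \in \Z^{n-1}$ we put
\[
D_s = D_{n-1,s_{n-1}} \cdots D_{2,s_2} D_{1,s_1} \qquad \text{and} \qquad |s|_1 = \sum\nolimits_i |s_i| .
\]
The factors need not commute. Nevertheless, by treating one factor at a time we find
\begin{equation}\label{eq:square}
\sum\nolimits_s D_s^* D_s = 1 \qquad \text{and} \qquad
\Big\| \Big( \sum\nolimits_s |D_s f|^2 \Big)^{1/2} \Big\|_p \leq C_p^{n-1} \| f \|_p .
\end{equation}

For an integer $R \geq 1$, let $\mc V_R$ be the closed subspace of those $f \in L^2 (\Omega_\nu)$ which are
fixed by $\rho (\bar N \cap K_R)$ and killed by $\rho (e_{\bar U_i [R]})$ for all $1 \leq i < n$.

\begin{lem}\label{lem:freq}
Let $f \in \mc V_R$. The following holds uniformly in $R$ and $\nu$.
\enuma{
\item $\| D_{i,s} f \|_2 \lesssim q^{(3R - |s|)/4} \| f \|_2$ for $s \in \Z$.
\item $D_{i,s} f \in \mc V_{R + 2|s| + 2}$ for $s \in \Z$.
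\item $\| D_s f \|_2 \lesssim q^{R - a_2 |s|_1} \| f \|_2$ for $s \in \Z^{n-1}$.
}
\end{lem}
\begin{proof}
(a) For $s < -R$ we have $D_{i,s} f = 0$, and for $-R \leq s \leq 0$ the claim is trivial. So let $s > 0$.
The characters of the abelian group $\bar U_i$ are $1 + Y \mapsto \chi_F (\Theta (Y))$, with $\Theta$ a
linear form. Let $\mu_f$ be the spectral measure of $f$ for $\rho |_{\bar U_i}$. It has mass $\| f \|_2^2$ and
\[
\| D_{i,s} f \|_2^2 \leq \| \mathbb E_{i,s} f \|_2^2 = \mu_f \{ \Theta : |\Theta (E_{i+1,i})| \leq q^{-s} \} .
\]
Since $\rho (e_{\bar U_i [R]}) f = 0$, the measure $\mu_f$ is carried by the $\Theta$ with
$\max_{\beta \leq i < \alpha} |\Theta (E_{\alpha \beta})| > q^{-R}$. Further $\mu_f$ is invariant under
conjugation by
\[
x = 1 + \sum\nolimits_{\alpha > i+1} y_\alpha E_{\alpha,i+1} - \sum\nolimits_{\beta < i} y_\beta E_{i \beta}
\qquad y_\alpha, y_\beta \in \varpi^R \mf o ,
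\]
because $\rho (x)$ fixes $f$. With the convention $y_i = y_{i+1} = 1$:
\[
\Theta (x E_{i+1,i} x^{-1}) = \sum\nolimits_{\beta \leq i < \alpha} y_\alpha y_\beta \Theta (E_{\alpha \beta}) .
\]
As a polynomial in the $n-2$ variables $\varpi^{-R} y_j$, this has degree at most one in each variable and norm
at least $q^{-3R}$. By Lemma \ref{lem:sublevel}, it has absolute value $\leq q^{-s}$ for a proportion
$\lesssim q^{(3R-s)/2}$ of the $x$. Averaging over $x$ proves the claim.\\
(b) The vector $D_{i,s} f$ is a linear combination of vectors $\rho (x) f$ with $x \in \bar N$ and
$\| x^{\pm 1} \| \leq q^{|s|+1}$. With $R' = R + 2|s| + 2$ we have $x^{-1} K_{R'} x \subset K_R$ and
$x \bar U_j [R] x^{-1} \subset \bar U_j [R']$. Hence $\rho (x) f \in \mc V_{R'}$.\\
(c) We apply part (b) to the first $i-1$ factors of $D_s$ and part (a) to the $i$-th factor. All the factors are
contractions, so for each $i$:
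\[
\| D_s f \|_2 \lesssim q^{(3R + 6 \sum_{j<i} |s_j| - |s_i|)/4} \| f \|_2 .
\]
Take the geometric mean of these inequalities, with weights $\theta_i$ proportional to $12^{-i}$. As
$\theta_j - 6 \sum_{i>j} \theta_i \geq 5 \theta_j / 11$, every $|s_j|$ gets a negative coefficient.
\end{proof}

The entries of the unipotent factors of $g = \bar u \varpi^\nu t u^{-1}$ are minors of $g$ divided by some
$\Delta_k (g)$. Hence, for $\psi \in \mc H (G)$ and $g \in \supp (\psi_\nu)$:
\begin{equation}\label{eq:support}
\| \bar u^{\pm 1} \|, \| u^{\pm 1} \| \leq q^{R_0} \quad \text{with an integer} \quad R_0 = n |\nu| + O(1) .
\end{equation}

\begin{lem}\label{lem:both}
Suppose that $\psi$ satisfies Condition \ref{cond:psi}. For $\nu \in \Lambda$ and $s \in \Z^{n-1}$, the
operator $D_s B_{\psi,\nu} : L^2 (\Gamma) \to L^2 (\Omega_\nu)$ has norm $\lesssim q^{-a_3 (|\nu| + |s|_1)}$.
\end{lem}
\begin{proof}
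Put $R = c + 2 R_0$. For $\bar u$ as in \eqref{eq:support} we have $\bar u K_R \bar u^{-1} \subset K_c$ and
$\bar u \bar U_i [R] \bar u^{-1} \supset \bar U_i [c]$. By \eqref{eq:inner} and Condition \ref{cond:psi},
$\psi_\nu$ is constant on each $\rho (\bar N \cap K_R)$-orbit that meets its support, and has average zero on each
$\rho (\bar U_i [R])$-orbit that meets its support. Thus $\psi_\nu \in \mc V_R$.

The two actions of $\Gamma$ commute, so the entire image of $B_{\psi,\nu}$ lies in $\mc V_R$. By Corollary
\ref{cor:decay} and Lemma \ref{lem:freq}.c, for every $\theta \in [0,1]$:
\[
\| D_s B_{\psi,\nu} \| \lesssim q^{-a_1 |\nu|} \min \big( 1, q^{2n |\nu| - a_2 |s|_1} \big) \leq
q^{(2n \theta - a_1) |\nu| - \theta a_2 |s|_1} .
\]
We take $\theta = a_1 / (4n)$.
\end{proof}

\subsection{The operators $A_{\psi'}^* A_\psi$} \

Consider the group $\mc X = \bar N \varpi^{\Lambda_0} \times N \varpi^\Lambda$. In the coordinates
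$(x,y) = (\bar u \varpi^\lambda, u \varpi^{\lambda'})$ it has the left Haar measure
$\delta (\lambda) \delta (\lambda')^{-1} d\bar u \, du$. For $\psi \in \mc H (G)$ and $f \in L^2 (G)$ we
define a function on $\mc X$ by
\[
(A_\psi f)(x,y) = \langle f, \psi^{x,y} \rangle .
\]

\begin{thm}\label{thm:main}
There exists $\epsilon_n > 0$, depending only on $n$, such that for all $\psi, \psi'$ satisfying
Condition \ref{cond:psi}:
\enuma{
\item $A_\psi$ is a bounded operator from $L^2 (G)$ to $L^2 (\mc X)$;
\item $A_{\psi'}^* A_\psi$ is bounded on $L^p (G)$ whenever $|1/p - 1/2| < \epsilon_n$.
}
\end{thm}
\begin{proof}
(a) The function $(\psi_\nu)^{x,y}$ is supported in $\Omega_{\nu + \lambda - \lambda'}$. Hence
$A_{\psi_\nu}$ sends $L^2 (\Omega_\mu)$ to functions supported where $\lambda - \lambda' = \mu - \nu$. Right
translations by $\varpi^\Lambda$ permute the $\Omega_\mu$ transitively, and $A_{\psi_\nu}$ intertwines them with
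left translations in the variable $y$. Thus the norm of $A_{\psi_\nu}$ can be computed on
$L^2 (\Omega_\nu)$, where only $\lambda' = \lambda \in \Lambda_0$ occurs.

Let $\tau_\lambda$ be the operator $(\tau_\lambda f)(g) = f(\varpi^{-\lambda} g \varpi^\lambda)$. Conjugation by
$\varpi^\lambda$ preserves each $\Omega_\mu$, as well as the Haar measures of $G$ and $\Gamma$. Up to
that change of variables in $\Gamma$, the restriction of $A_{\psi_\nu}$ to $L^2 (\Omega_\nu)$ is
\begin{equation}\label{eq:Anu}
f \mapsto \big( B_{\psi,\nu}^* \tau_\lambda^{-1} f \big)_{\lambda \in \Lambda_0} .
\end{equation}
We identify $\Lambda_0$ with $\Z^{n-1}$ via $\lambda \mapsto (\lambda_i - \lambda_{i+1})_i$, so that
$\tau_\lambda D_s = D_{s + \lambda} \tau_\lambda$. By \eqref{eq:square}
\[
\| B_{\psi,\nu}^* \tau_\lambda^{-1} f \|_2 \leq \sum\nolimits_s \| D_s B_{\psi,\nu} \| \,
\| D_{s + \lambda} f \|_2 .
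\]
Taking $\ell^2$-norms over $\lambda$ and using Lemma \ref{lem:both}, we obtain
$\| A_{\psi_\nu} \| \lesssim q^{-a_3 |\nu|}$. Since $\psi = \sum_\nu \psi_\nu$ in $L^2 (G)$, we have
$A_\psi f = \sum_\nu A_{\psi_\nu} f$ pointwise. It follows that $A_\psi = \sum_\nu A_{\psi_\nu}$, with
absolute convergence in the operator norm.\\
(b) By duality we may assume that $2 \leq p \leq 4$. We will show that
the $L^p$-norms of the operators $A_{\psi'_{\nu'}}^* A_{\psi_\nu}$ are summable over $\nu,\nu' \in \Lambda$. Such
an operator commutes with right translations by $\varpi^\Lambda$, and it sends functions on $\Omega_\mu$ to
functions on $\Omega_{\mu - \nu + \nu'}$. By \eqref{eq:Anu} its norm on $L^p (G)$ equals that of
\[
T = \sum\nolimits_{\lambda \in \Lambda_0} T_\lambda : L^p (\Omega_\nu) \to L^p (\Omega_{\nu'}), \qquad
T_\lambda = \tau_\lambda B_{\psi',\nu'} B_{\psi,\nu}^* \tau_\lambda^{-1} .
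\]
We abbreviate $\ell = |\nu| + |\nu'|$. For $s,s' \in \Z^{n-1}$ we consider the following operator on
$\ell^2 (\Lambda_0)$-valued functions:
\[
T^{s',s} : (f_\lambda)_\lambda \mapsto \big( D_{s' + \lambda} T_\lambda D_{s + \lambda}^* f_\lambda \big)_\lambda .
\]
Lemma \ref{lem:both} tells us that
\begin{equation}\label{eq:L2}
\| T^{s',s} \|_{L^2 (\ell^2) \to L^2 (\ell^2)} \lesssim q^{-a_3 (\ell + |s|_1 + |s'|_1)} .
\end{equation}
We claim that, uniformly in $s$ and $s'$:
\begin{equation}\label{eq:L4}
\| T^{s',s} \|_{L^4 (\ell^2) \to L^4 (\ell^2)} \lesssim q^{a_4 \ell} .
\end{equation}

The families $(D_{s' + \lambda})_\lambda$ and $(D^*_{s + \lambda})_\lambda$ are uniformly bounded on
$L^4 (\ell^2)$, by repeated application of \eqref{eq:stein}. It remains to deal with $(T_\lambda)_\lambda$. Let
$\Gamma_R$ be the compact open subgroup of $\Gamma$ in which the $(i,j)$-entries of both components are bounded by
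$q^{R |i-j|}$. By \eqref{eq:support}, $\psi_\nu$ and $\psi'_{\nu'}$ are supported in $\Gamma_R \times T_0$ for some
$R = n \ell + O(1)$. The kernel of $T_0 = B_{\psi',\nu'} B_{\psi,\nu}^*$ is
\[
\big( (\gamma',t'),(\gamma,t) \big) \mapsto \int_\Gamma \psi'_{\nu'}(\gamma_0^{-1} \gamma',t') \,
\overline{\psi_\nu (\gamma_0^{-1} \gamma,t)} \, d\gamma_0 .
\]
It vanishes unless $\gamma \in \gamma' \Gamma_R$, and its absolute value is $\lesssim \vol (\Gamma_R)$. Writing
$f^\flat (\gamma) = \int |f(\gamma,t)| \, dt$, we deduce that
\[
|T_\lambda f (\gamma',t')| \lesssim \delta (\nu) \vol (\Gamma_R)^2 \,
\big( \rho (e_{\varpi^\lambda \Gamma_R \varpi^{-\lambda}}) f^\flat \big) (\gamma') .
\]
The Haar measure of $\varpi^\lambda \Gamma_R \varpi^{-\lambda}$ is the convolution, in a fixed order, of the Haar
measures of its intersections with the $n(n-1)$ root subgroups of $\Gamma$. In each root subgroup these
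intersections form a chain, so \eqref{eq:stein} applies to each factor. The numbers $\vol (\Gamma_R)$,
$\delta (\nu)^{\pm 1}$ and $\delta (\nu')^{\pm 1}$ are all $\lesssim q^{a_5 \ell}$. This proves \eqref{eq:L4}.

Write $1/p = (1-\theta)/2 + \theta/4$. Interpolation between \eqref{eq:L2} and \eqref{eq:L4} yields
\begin{equation}\label{eq:Lp}
\| T^{s',s} \|_{L^p (\ell^2) \to L^p (\ell^2)} \lesssim
q^{\theta a_4 \ell - (1-\theta) a_3 (\ell + |s|_1 + |s'|_1)} .
\end{equation}
For square-integrable $f$ and $f'$, \eqref{eq:square} gives the expansion
\[
\langle T f, f' \rangle = \sum\nolimits_{s,s'} \big\langle T^{s',s} (D_{s + \lambda} f)_\lambda ,
(D_{s' + \lambda} f')_\lambda \big\rangle ,
\]
which converges absolutely by \eqref{eq:L2}. With the inequality in \eqref{eq:square}, for $p$ and for $p'$, we see
that the $L^p$-norm of $T$ is bounded by a constant times the sum of \eqref{eq:Lp} over $s$ and $s'$. When
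$\theta < a_3 / (a_3 + a_4)$, the right hand side of \eqref{eq:Lp} is summable over $s,s',\nu$ and $\nu'$.
We can take $\epsilon_n = a_3 / (4 a_3 + 4 a_4)$.
\end{proof}

\section{Boundedness of Bernstein projectors}
\label{sec:bounded}

For $f \in \mc H (G)$ and $x \in G$ we write $f_x (g) = f(xg)$. Then
$\langle f, \psi^{x,y} \rangle = (\psi^* * f_x)(y^{-1})$, and hence
\begin{equation}\label{eq:inty}
\int_G \langle f, \psi^{x,y} \rangle \langle \psi'^{\, x,y}, f' \rangle \, dy =
\langle \psi' * \psi^* * f_x, f'_x \rangle \qquad f,f',\psi,\psi' \in \mc H (G) .
\end{equation}
By the Iwasawa decomposition, integration over $(G / \varpi^\Z) \times G$ amounts to integration over
$\mc X \times K \times K$, via $(x,y,k,k') \mapsto (xk,yk')$. Here $\varpi^\Z$ is embedded in the centre of $G$.

\subsection{Cuspidal blocks} \

Let $\mf s$ be cuspidal and let $\mc O$ be the set of irreducible unitary representations in $\mf s$. It is a single
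orbit under twisting by unitary unramified characters. For the Plancherel measure $\mu_{Pl}$ \cite{Wal} it has
finite, nonzero volume.

\begin{thm}\label{thm:cusp}
Let $\mf s$ be cuspidal and let $|1/p - 1/2| < \epsilon_n$. Every $z \in \mf Z (G)^{\mf s}$ is bounded on $L^p (G)$.
\end{thm}
\begin{proof}
Choose $m$ such that $\pi^{K_m} \neq 0$ for $\pi \in \mc O$. The dimension of this space does not depend on $\pi$,
and neither does the formal degree $d(\pi)$ with respect to $G / \varpi^\Z$. Put
\[
\psi = e_{\mf s} * e_{K_m} \qquad \text{and} \qquad \psi' = z * e_{K_m} .
\]
These functions lie in $\mc H (G)^{\mf s}$. Under left translations that representation has no nonzero
$U_S$-coinvariants, so $\psi, \psi'$ and all their translates are cusp forms.

By the Plancherel theorem, the right hand side of \eqref{eq:inty} is
\[
\int_{\mc O} z(\pi) \, \mathrm{tr} \big( \pi (f')^* \pi (x) \pi (e_{K_m}) \pi (x)^{-1} \pi (f) \big) \, d\mu_{Pl}(\pi) .
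\]
As a function of $x$ this has compact support modulo the centre. By Schur orthogonality its integral over
$G / \varpi^\Z$ is $d(\pi)^{-1} \dim (\pi^{K_m}) \langle z * f, f' \rangle$. In other words
\[
z * f = \frac{d(\pi)}{\dim \pi^{K_m}} \int_K \int_K A_{\psi'^{\, k,k'}}^* A_{\psi^{k,k'}} f \, dk \, dk' .
\]
The integrand takes only finitely many values, and Theorem \ref{thm:main} applies to each of them.
\end{proof}

\begin{cor}\label{cor:PGL}
For $|1/p - 1/2| < \epsilon_n$ there is a bounded idempotent on $L^p (PGL_n (F))$, different from 0 and 1, which
commutes with left and right translations.
\end{cor}
\begin{proof}
Multiplication by an unramified character is an automorphism of $\mc H (G)$ which preserves every block. Hence
$e_{\mf s}$ is supported in $G^1$. Let $\mf s$ come from a supercuspidal representation with trivial central
character. Then $e_{\mf s}$ descends to an invariant distribution on $PGL_n (F)$, supported in the open normal
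subgroup $G^1 / \mf o^\times$. By Theorem \ref{thm:cusp}, convolution with it is $L^p$-bounded on each coset of that
subgroup. This idempotent is nonzero and it kills the $K$-invariant functions.
\end{proof}

\subsection{All blocks for $GL_2 (F)$} \

Here we replace Schur orthogonality by a sum over the Bruhat--Tits tree. It is a rearrangement of the formulas from
\cite{ScSt,MeSo,BKV}, and we verify what we need directly.

\begin{thm}\label{thm:GL2}
Let $G = GL_2 (F)$ and $|1/p - 1/2| < \epsilon_2$. For every inertial class $\mf s$, every
$z \in \mf Z (G)^{\mf s}$ is bounded on $L^p (G)$.
\end{thm}
\begin{proof}
By \cite{BeDe} there is an $m \geq 2$ such that every representation in the block $\mf s$ is generated by its
$K_m$-fixed vectors. For a vertex $v = [gL]$ of the tree, put $K^v = g K_m g^{-1}$ and let $e_v$ be left
convolution with $e_{K^v}$ on $L^2 (G)$. Let $v^+$ be the neighbour of $v$ in the direction of the end fixed by
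$\bar N$. The set $K^v K^{v^+}$ is a group, which for $v = [L]$ equals $K_m (\bar N \cap K_{m-1})$. Hence
\[
P_v = e_v - e_v e_{v^+}
\]
is an orthogonal projection.

Consider two vertices $v \neq v'$. After exchanging them if necessary, $v^+$ lies on the geodesic from $v$ to $v'$.
The Iwahori decomposition gives $K^{v^+} \subset K^v K^{v'}$, so $e_v e_{v^+} e_{v'} = e_v e_{v'}$ and
$P_v P_{v'} = 0$.

Suppose that $f \in L^2 (G)$ is killed by all the $P_v$. Then $\| e_v f \|_2 \leq \| e_{v^+} f \|_2$ for all $v$.
As $v$ tends to infinity, the volume of the intersection of $K^v$ with any fixed compact set tends to zero, and hence
$e_v \to 0$ strongly. It follows that $e_v f = 0$ for all $v$. Thus $\sum_v P_v$ is the projection onto the closed
span of the images of the $e_v$. By the choice of $m$, that span contains $\mc H (G)^{\mf s}$.

The vertices are parametrized by $\bar N \varpi^{\Lambda_0} / (\bar N \cap K)$, and $P_{[L]}$ is convolution with
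\[
\psi = e_{K_m} - e_{K_m (\bar N \cap K_{m-1})} .
\]
Put $\psi' = z * \psi = \psi * z$. We integrate \eqref{eq:inty} over $x \in \bar N \varpi^{\Lambda_0}$ and we find
\[
z * f = \sum\nolimits_v P_v (z * f) = \int_K A_{\psi'^{\, 1,k'}}^* A_{\psi^{1,k'}} f \, dk' .
\]
In view of Theorem \ref{thm:main} it suffices to check Condition \ref{cond:psi} for $\psi$, because it is inherited by
$\psi * z$ and by right translates.

Parts (i) and (ii) are clear. In part (iii) we have $L' = \bar u L$ with $\bar u \in \bar N \setminus K$, and
\[
\mf o b_1 + \varpi L = \varpi^{\kappa_1} L' + \varpi L = \mf o \e_2 + \varpi L .
\]
Hence $U_S$ is conjugate to $\bar N$ by an element of $K_1$. As $K_1$ acts trivially on $K_{m-1} / K_m$, the groups
$U_S \cap K_{m-1}$ and $\bar N \cap K_{m-1}$ have the same image there. Therefore $e_{U_S \cap K_{m-1}} * \psi = 0$,
which implies (iii).
\end{proof}

\section{Restrictions on the exponent}
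\label{sec:limit}

Fix a unitary supercuspidal representation $\pi$ of $G$, with inertial class $\mf s$. We will test $e_{\mf s}$ on
the idempotents attached to Howe vectors. These vectors, and part (a) of the next lemma, are well-known, see
\cite{Rod,Bar}.

For $g \in G$ we put $\vartheta (g) = \chi_F (\sum_i g_{i,i+1})$. This defines a nondegenerate character of $N$. By
\cite{GeKa}, see also \cite[\S 5]{BeZe}, $\pi$ has a Whittaker model for $(N,\vartheta)$, and a function in that model is
determined by its restriction to $GL_{n-1}(F)$, embedded in the upper left corner. For $m \geq 1$ we define
\[
t_m = \mathrm{diag}(1,\varpi^{2m}, \ldots, \varpi^{2m(n-1)}), \qquad J_m = t_m K_m t_m^{-1}, \qquad
N_m = N \cap J_m .
\]
Thus $g \in J_m$ if and only if $(g-1)_{ij} \in \varpi^{m + 2m(i-j)} \mf o$ for all $i,j$. The groups $N_m$ exhaust $N$ and
\begin{equation}\label{eq:volN}
\vol (N_m) = q^{m \sum_{i<j} (2(j-i) - 1)} = q^{m n(n-1)(2n-1)/6} .
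\end{equation}
With $\xi = \sum_i E_{i+1,i}$ we have
\[
\vartheta (t_m (1+X) t_m^{-1}) = \chi_F (\varpi^{-2m} \mathrm{tr}(\xi X)) \qquad X \in \varpi^m M_n (\mf o) .
\]
So $\vartheta$ is also a character of $J_m$, and it is normalized by the compact open subgroup
$S_m = t_m \mf o [\xi]^\times K_m t_m^{-1}$. The image of $\mf o [\xi]^\times$ in $K / K_m$ has order
$(1 - q^{-1}) q^{mn}$, whence
\begin{equation}\label{eq:volS}
\vol (S_m)^{-1} \lesssim q^{m n(n-1)} .
\end{equation}
Fix a smooth vector $v$ whose Whittaker function takes the value 1 at the identity, and put
\[
v_m = \vol (N_m)^{-1} \int_{N_m} \vartheta (u)^{-1} \pi (u) v \, du .
\]

\begin{lem}\label{lem:howe}
For all sufficiently large $m$:
\enuma{
\item the $(J_m,\vartheta)$-eigenspace of $\pi$ is one-dimensional and spanned by $v_m$;
\item $\| v_m \|^2 = \beta \, \vol (N_m)^{-1}$, where $\beta > 0$ does not depend on $m$.
}
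\end{lem}
\begin{proof}
(a) For large $m$ the lower triangular elements of $J_m$ fix $v$. By the Iwahori decomposition of $J_m$, $v_m$ is then
the projection of $v$ to the eigenspace. Its Whittaker function has value 1 at the identity, so $v_m \neq 0$.

Let $W$ be the Whittaker function of an eigenvector, with $W(1) = 0$. We show by induction that $W$ vanishes on
$GL_k (F)$, for $0 \leq k < n$. Suppose that $k \geq 1$, $g \in GL_k (F)$ and $W(g) \neq 0$. For
$u = 1 + \sum_{i \leq k} y_i E_{i,k+1} \in J_m$ we have
\[
\chi_F (y_k) W(g) = W(gu) = \chi_F \Big( \sum\nolimits_i g_{ki} y_i \Big) W(g) .
\]
Hence $(g-1)_{ki} \in \varpi^{m + 2m(k-i)} \mf o$ for $i \leq k$. This says that $g$ has the same $k$-th row as some
element of $J_m \cap GL_k (F)$. Then $g \in N \, GL_{k-1}(F) J_m$, which contradicts the induction hypothesis.
We conclude that $W = 0$.\\
(b) We have $\| v_m \|^2 = \langle v_m, v \rangle$. The function $u \mapsto \langle \pi (u) v,v \rangle$ has compact
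support in $N$, so $\vol (N_m) \langle v_m,v \rangle$ is eventually constant. It is positive by part (a).
\end{proof}

\begin{thm}\label{thm:limit}
Let $1 < p < \infty$ and suppose that $e_{\mf s}$ is bounded on $L^p (G)$. Then $\max (p,p') \leq 2 + 6/(2n-1)$.
\end{thm}
\begin{proof}
Since $e_{\mf s}$ is self-adjoint, we may assume that $p < 2$. Let $m$ be large. By Lemma \ref{lem:howe}.a, $S_m$ acts on
$v_m$ by a character $\vartheta_m$. Consider
\[
f_m = \vol (S_m)^{-1} \vartheta_m^{-1} 1_{S_m} \qquad \text{and} \qquad \Phi_m = e_{\mf s} * f_m .
\]
In every unramified twist of $\pi$, $f_m$ acts as the orthogonal projection onto $\C v_m$. Like $e_{\mf s}$ and $f_m$,
the function $\Phi_m$ is supported in $G^1$. The Plancherel theorem gives
\begin{equation}\label{eq:Phi}
\| \Phi_m \|_2^2 = \mu_{Pl}(\mc O) \qquad \text{and} \qquad
\overline{\Phi_m (g)} = \mu_{Pl}(\mc O) \frac{\langle \pi (g) v_m, v_m \rangle}{\| v_m \|^2} 1_{G^1}(g) .
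\end{equation}
Let $w_0$ be the antidiagonal permutation matrix. The function
$\psi (g) = \langle \pi (w_0 g) v,v \rangle 1_{G^1}(g)$ is a cusp form, independent of $m$. We insert the definition of
$v_m$ and Lemma \ref{lem:howe}.b in \eqref{eq:Phi}. That leads to
\[
\Psi_m (g) := \overline{\Phi_m (w_0 g)} = \int_\Gamma h_m (\gamma) (\gamma \psi)(g) \, d\gamma ,
\]
where $h_m$ is supported on $w_0^{-1} N_m w_0 \times N_m$ and has absolute value
$\mu_{Pl}(\mc O) \beta^{-1} \vol (N_m)^{-1}$ there. In particular $\| h_m \|_2$ does not depend on $m$.

The restriction of $\Psi_m$ to $\Omega_\nu$ is $B_{\psi,\nu} h_m$. By Corollary \ref{cor:decay} and \eqref{eq:Phi}, there is
a finite union $\Omega$ of sets $\Omega_\nu$, independent of $m$, such that
\[
\int_\Omega |\Psi_m|^2 \geq \mu_{Pl}(\mc O) / 2 .
\]
Each $\psi_\nu$ is bounded and compactly supported in $\Gamma \times T_0$, so
$|\Psi_m| \lesssim \| h_m \|_\infty \lesssim \vol (N_m)^{-1}$ on $\Omega$. Consequently
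\[
\vol (N_m)^{2-p} \lesssim \int_\Omega |\Psi_m|^p \leq \| \Phi_m \|_p^p \lesssim \| f_m \|_p^p = \vol (S_m)^{1-p} .
\]
Now we let $m \to \infty$. From \eqref{eq:volN} and \eqref{eq:volS} we obtain $(2-p)(2n-1) \leq 6(p-1)$, that is
\[
p' - 2 = \frac{2-p}{p-1} \leq \frac{6}{2n-1} . \qedhere
\]
\end{proof}

\begin{thebibliography}{HNVW}

\bibitem[Bar]{Bar} E.M. Baruch,
``Bessel functions for $GL(n)$ over a $p$-adic field'',
in: \emph{Automorphic representations, L-functions and applications: progress and prospects},
de Gruyter, 2005

\bibitem[BeDe]{BeDe} J. Bernstein, P. Deligne,
``Le centre de Bernstein'',
pp. 1--32 in: \emph{Repr\'esentations des groupes r\'eductifs sur un corps local}, Hermann, 1984

\bibitem[BeZe]{BeZe} J. Bernstein, A.V. Zelevinsky,
``Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field'',
Russian Math. Surveys {\bf 31.3} (1976), 1--68

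\bibitem[BKV]{BKV} R. Bezrukavnikov, D. Kazhdan, Y. Varshavsky,
``On the depth $r$ Bernstein projector'',
Selecta Math. {\bf 22} (2016), 2271--2311

\bibitem[ChTs]{ChTs} T.-H. Chen, C.-C. Tsai,
``Admissibility of Bernstein centers'',
arXiv:2608.21981, 2026

\bibitem[DuRu]{DuRu} J. Duoandikoetxea, J.L. Rubio de Francia,
``Maximal and singular integral operators via Fourier transform estimates'',
Invent. Math. {\bf 84} (1986), 541--561

\bibitem[Edm]{Edm} J. Edmonds,
``Submodular functions, matroids, and certain polyhedra'',
pp. 69--87 in: \emph{Combinatorial structures and their applications}, Gordon and Breach, 1970

\bibitem[Fef]{Fef} C. Fefferman,
``The multiplier problem for the ball'',
Ann. of Math. {\bf 94} (1971), 330--336

\bibitem[GeKa]{GeKa} I.M. Gelfand, D. Kazhdan,
``Representations of the group $GL(n,K)$ where $K$ is a local field'',
pp. 95--118 in: \emph{Lie groups and their representations}, Halsted, 1975

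\bibitem[HNVW]{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar, L. Weis,
\emph{Analysis in Banach spaces, Volume I: Martingales and Littlewood--Paley theory},
Springer, 2016

\bibitem[KeTo]{KeTo} C.E. Kenig, P.A. Tomas,
``$L^p$ behavior of certain second order partial differential operators'',
Trans. Amer. Math. Soc. {\bf 262} (1980), 521--531

\bibitem[Lov]{Lov} L. Lov\'asz,
``Singular spaces of matrices and their application in combinatorics'',
Bol. Soc. Brasil. Mat. {\bf 20} (1989), 87--99

\bibitem[MeSo]{MeSo} R. Meyer, M. Solleveld,
``Resolutions for representations of reductive $p$-adic groups via their buildings'',
J. reine angew. Math. {\bf 647} (2010), 115--150

\bibitem[MoTa]{MoTa} A. Moy, M. Tadi\'c,
``The Bernstein center in terms of invariant locally integrable functions'',
Represent. Theory {\bf 6} (2002), 313--329

\bibitem[Mur]{Mur} K. Murota,
\emph{Matrices and matroids for systems analysis}, Springer, 2000

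\bibitem[Nil]{Nil} A. Nilsson,
``Fourier multipliers on non-Riemannian symmetric spaces'',
symposium report, 1997

\bibitem[RiSt]{RiSt} F. Ricci, E.M. Stein,
``Multiparameter singular integrals and maximal functions'',
Ann. Inst. Fourier {\bf 42} (1992), 637--670

\bibitem[Rod]{Rod} F. Rodier,
``Mod\`ele de Whittaker et caract\`eres de repr\'esentations'',
pp. 151--171 in: \emph{Non-commutative harmonic analysis}, Lecture Notes in Math. {\bf 466}, 1975

\bibitem[ScSt]{ScSt} P. Schneider, U. Stuhler,
``Representation theory and sheaves on the Bruhat--Tits building'',
Publ. Math. IH\'ES {\bf 85} (1997), 97--191

\bibitem[Wal]{Wal} J.-L. Waldspurger,
``La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)'',
J. Inst. Math. Jussieu {\bf 2} (2003), 235--333

\end{thebibliography}

\end{document}
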